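# A short proof of generic étaleness and the 2d TQFT for dormant opers of higher level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wakabayashi proved that the moduli stack of pointed stable curves with a dormant $\mathrm{PGL}_2$-oper of level $N$ is smooth, that it is finite étale over the moduli of curves near every totally degenerate curve, and that its generic degrees form a 2d TQFT. We give a short, self-contained proof. It rests on one coherent sheaf, the quotient of the logarithmic tangent sheaf by the projective vector fields of the oper. This sheaf governs deformations, is unchanged by normalizing the curve, and has Euler characteristic zero. The same sheaf produces the canonical liftings to characteristic $p^N$.

## 1. Introduction

### 1.1. Second order equations with enough solutions

Take an equation $y''=uy$ on an algebraic curve. If it has a full set of solutions, then the ratio of two basic solutions is a local coordinate, determined up to a Möbius transformation with constant coefficients. The intrinsic form of such an equation is a $\mathrm{PGL}_2$-oper.

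In characteristic $p>2$, the constants are the $p$-th powers, and an oper with a full set of solutions is called *dormant*. In characteristic $p^N$, the constants reduce modulo $p$ to $p^N$-th powers. An equation with a full set of solutions therefore leaves a finer structure on the special fibre, a *dormant oper of level $N$*.

### 1.2. The counting problem

The basic question about these objects is the following.

> *How many dormant $\mathrm{PGL}_2$-opers of level $N$ does a general curve carry?*

For $N=1$, S. Mochizuki showed that the count can be made on a totally degenerate curve, that is, one glued from $3$-pointed projective lines (cf. [Moc, Chapter II, Theorem 2.8]). In genus $2$ the answer is $(p^3-p)/24$ (see also [LP]). F. Liu and B. Osserman deduced that it is a polynomial in $p$ in every genus [LO]. Wakabayashi extended the theory to other groups [Wak2] and to arbitrary level [Wak1].

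The higher-level theorem has since been used by Y. Kondo and Wakabayashi [KW], and by S. Zhang [Zha], to compute the degree of the generalized Verschiebung. For $N>1$ we know of no proof other than the original one. Our purpose is to give a simpler one.

### 1.3. The moduli space and the 2d TQFT

Put $\Xi:=(\mathbb Z/p^N\mathbb Z)^\times/\{\pm1\}$. For $2g-2+r>0$ and $\rho\in\Xi^r$, let $\mathcal Op_{\rho,g,r}$ classify $r$-pointed stable curves of genus $g$ in characteristic $p$ with a dormant $\mathrm{PGL}_2$-oper of level $N$ and radii $\rho$. Let
$$\Pi_{\rho,g,r}:\mathcal Op_{\rho,g,r}\longrightarrow\overline{\mathcal M}_{g,r}$$
be the projection. The main theorem is [Wak1, Theorem C].

**Theorem A** (cf. Proposition 3.3 and Theorems 4.3, 5.3, 6.3). *Let $p>2$ and $N\ge1$.*

(i) *$\mathcal Op_{\rho,g,r}$ is a possibly empty Deligne–Mumford stack, smooth over $\mathbb F_p$ of pure dimension $3g-3+r$. The morphism $\Pi_{\rho,g,r}$ is affine and of finite type. It is finite étale over a dense open substack $\mathcal U_N\subset\overline{\mathcal M}_{g,r}$ containing all totally degenerate curves.*

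(ii) *There is a 2d TQFT $\mathcal Z$ over $\mathbb Q$ whose value on the circle is $\mathbb Q^\Xi$, with the following property. The connected cobordism of genus $g$ from $r$ circles to $s$ circles, where $2g-2+r+s>0$, acts by*
$$\rho_1\otimes\dots\otimes\rho_r\longmapsto\sum_{\rho'\in\Xi^s}\deg(\Pi_{(\rho,\rho'),g,r+s})\,\rho'_1\otimes\dots\otimes\rho'_s .$$
*Here $\deg$ denotes the generic degree.*

### 1.4. Edge numberings and canonical liftings

Our method also gives two of the principal applications in [Wak1].

For $\rho\in\Xi$ and $1\le a\le N$, let $\lambda_a(\rho)$ be the odd integer between $0$ and $p^a$ that is congruent to $\pm2\rho$ modulo $p^a$. Call $(\rho_1,\rho_2,\rho_3)$ **admissible** if, for every such $a$, the integers $l_i=\lambda_a(\rho_i)$ satisfy
$$2\max\{l_1,l_2,l_3\}<l_1+l_2+l_3<2p^a. \tag{1.1}$$
Writing $\lambda_N(\rho_i)=2s_i+1$ identifies the admissible triples with the set ${}^\dagger C_N$ of [Wak1].

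**Theorem B** (cf. Corollary 6.2; compare [Wak1, Theorem E]). *Fix a connected trivalent graph of genus $g$ with $r$ legs. Then $\deg(\Pi_{\rho,g,r})$ is the number of labelings of its edges by $\Xi$ that equal $\rho$ on the legs and are admissible at every vertex.*

Closed formulas for these numbers, when $r=0$, can be found in [Zha].

**Theorem C** (cf. Theorem 7.2; compare [Wak1, Theorem D]). *Let $X/S$ be a smooth, proper, geometrically connected curve of genus $g>1$, with $S$ flat over $\mathbb Z/p^N\mathbb Z$. Suppose that its reduction $X_0/S_0$ modulo $p$ lies in $\mathcal U_1\cap\dots\cap\mathcal U_N$. Then every dormant $\mathrm{PGL}_2$-oper of level $N$ on $X_0$ is the diagonal reduction of a unique dormant $\mathrm{PGL}_2$-oper on $X$.*

### 1.5. The method and its relation to earlier work

An oper determines a subsheaf $\mathcal G$ of the logarithmic tangent sheaf $\mathcal T$, consisting of its projective vector fields. We work with
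$$\mathcal Q:=\mathcal T/\mathcal G .$$
Obstructions to deforming the oper along a deformation of the curve lie in $H^1(\mathcal Q)$. This is a quotient of $H^1(\mathcal T)$, so regluing the curve removes them. That proves smoothness. On a totally degenerate curve, $\mathcal Q$ is a direct sum of quotients of $\mathcal O_{\mathbb P^1}(-1)$, so $H^1(\mathcal Q)=0$. A degree count gives $\chi(\mathcal Q)=0$, and étaleness follows.

The original proof computes deformation spaces by induction on the level, using Cartier operators, spectral sequences and duality [Wak1, §§8.1–8.4]. It obtains étaleness from a clutching theorem in families and a rigidity theorem over Artin rings [Wak1, §§6.4, 8.6]. It also draws on the level one results of [Moc] and [Wak2]. None of this is needed here. Nor do we need the analysis of forgetting marked points [Wak1, §§7.1–7.2] or hypergeometric equations modulo $p^N$ [Wak1, §10].

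Several ideas are borrowed, although we prove what we use.

- The strategy of degenerating and matching radii is Mochizuki's.
- The description by gradings appears in [Wak1, §2.6].
- The inclusion $\mathcal G\subset\mathcal T$ is classical for complex projective structures [Hub]. Its map on $H^1$ is used in [Wak1, §8]; see also [Wak4].
- In Proposition 5.1, the first step is a form of the leading-term argument of [Moc] and [JP]. The rescaling in the second step comes from [Wak1, §8.7], where Lemma 5.2 is proved by duality.
- Proposition 6.1 uses the normalization of determinants of [Moc] and [Wak3], and parabolic descent (cf. [Wak5]). Its last step adapts Osserman's idea of detecting nonexistence through inseparable maps [Oss, Theorem 2.4].
- The atlases of Section 7 are Y. Hoshi's Frobenius-projective structures [Hos], extended to characteristic $p^N$ in [Wak1, §9.3].

### 1.6. Notation and Conventions

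We fix an odd prime $p$ and put $q:=p^N$. Schemes are locally noetherian, "locally" refers to the étale topology, and $k$ is an algebraically closed field of characteristic $p$.

Pointed stable curves carry their canonical log structures [KaF]. We write $\Omega$ for the sheaf of relative logarithmic differentials and $\mathcal T$ for its dual. A *special point* is a marked point or a node. The fibre of a bundle $F$ at $x$ is $F_x$, and $\mathbb P(F)$ is the bundle of lines in $F$.

Recall that $\overline{\mathcal M}_{g,r}$ is an irreducible Deligne–Mumford stack, smooth over $\mathbb F_p$ of dimension $3g-3+r$ [DM], [Knu].

## 2. Dormant bundles of finite level

This section translates the definition of dormancy into a statement about graded modules. Let $X/S$ be a pointed stable curve in characteristic $p$.

### 2.1. A finite groupoid

A **coordinate** is a local section $t$ of the log structure such that $d\log t$ generates $\Omega$. At a marked point we take an equation of the marked section. At a node $xy=c$ we take $x$ or $y$. Elsewhere we take a unit.

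Put $\zeta:=\mathrm{pr}_2^*t/\mathrm{pr}_1^*t$ and $\eta:=\zeta-1$. The logarithmic formal neighbourhood of the diagonal is a groupoid with structure sheaf $\mathcal O_X[[\eta]]$ and composition law $\zeta\mapsto\zeta\otimes\zeta$.

Let $\Gamma$ be the neighbourhood of order $q-1$. It is defined by $\eta^q=\zeta^q-1=0$. Hence it is a subgroupoid, finite and flat over $X$, and a coordinate identifies it with the groupoid of an action of $\mu_q$.

A **$\Gamma$-action** on a bundle is an isomorphism between its two pull-backs to $\Gamma$ that is the identity on the diagonal and satisfies the cocycle condition.

**Proposition 2.1.** *On a vector bundle or a $\mathrm{PGL}_2$-torsor, an $(N-1)$-PD stratification with vanishing $p^N$-curvature is the same as a $\Gamma$-action.*

*Proof.* The principal parts of level $N-1$ have a basis $\eta^{\{n\}}$, with dual basis $\partial^{\langle n\rangle}$, such that
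$$\eta^n=\lfloor n/p^{N-1}\rfloor!\,\eta^{\{n\}},\qquad \partial^{\langle q\rangle}\partial^{\langle n\rangle}=\partial^{\langle q+n\rangle}$$
(cf. [Ohk, §3.1, in particular Lemma 3.8]). The first formula identifies $\mathcal O_\Gamma$, compatibly with composition, with the span of the $\eta^{\{n\}}$ for $n<q$.

The $p^N$-curvature is the action of $\partial^{\langle q\rangle}$ on sections of the bundle, or on functions on the torsor. By the second formula, it vanishes exactly when all Taylor expansions $\sum\partial^{\langle n\rangle}(f)\otimes\eta^{\{n\}}$ have no terms with $n\ge q$. ∎

### 2.2. Weights

In a coordinate, $\mathcal O_X$ is graded by $\mathbb Z/q\mathbb Z$. The function $t$ has weight $1$, and at a node the other branch parameter has weight $-1$. Functions on $S$ and $q$-th powers have weight $0$.

A $\Gamma$-action on a vector bundle $F$ is then a compatible grading of $F$. Homogeneous sections generate $F$, so by Nakayama's lemma *$F$ has a homogeneous basis near every point*.

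The action is given by the Taylor map
$$\tau(v)=\sum_{n<q}D_n(v)\otimes\eta^n ,$$
which equals $v\otimes\zeta^w$ when $v$ has weight $w$. Thus $D_n$ multiplies weight $w$ by $\binom wn\in\mathbb F_p$. The $D_n$ commute with each other and satisfy
$$D_n(fv)=\sum_{i=0}^n D_i(f)D_{n-i}(v),\qquad D_n^p=D_n,\qquad D_n=\prod_i\binom{D_{p^i}}{n_i}. \tag{2.1}$$
The last formula is Lucas' theorem, where $n=\sum n_ip^i$ in base $p$.

The operator $D:=D_1$ is the covariant derivative of a connection $\nabla$ along the vector field $\theta$ dual to $d\log t$. For $1\le a\le N$, the **reduction to level $a$** retains only the $D_n$ with $n<p^a$. Equivalently, it takes weights modulo $p^a$.

### 2.3. Horizontal sections

The part of weight zero, $F^\Gamma=\{v:\tau(v)=v\otimes1\}$, does not depend on the coordinate. It is a coherent sheaf on the $N$-th Frobenius twist $Y$ of $X/S$, and the functor $F\mapsto F^\Gamma$ is exact. We identify the étale sites of $X$ and $Y$.

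Suppose that $X$ is smooth over $k$. For $0\le m<q$, the weight $m$ part of $\mathcal O_X$ is $t^m\mathcal O_Y$. So if a basis $e_i$ of $F$ has weights $-m_i$, with $0\le m_i<q$, then the $t^{m_i}e_i$ form a basis of $F^\Gamma$. Comparing $F$ with the pull-back of $F^\Gamma$ gives
$$q\deg F^\Gamma=\deg F-\sum_{x\text{ marked}}\ \sum_i m_i(x). \tag{2.2}$$

## 3. Dormant opers on pointed stable curves

In this section we construct the moduli stack and describe opers at special points.

### 3.1. Definition and normal form

By Proposition 2.1, the definition in [Wak1] takes the following form.

**Definition 3.1.** A **dormant $\mathrm{PGL}_2$-oper of level $N$** on $X/S$ is a $\mathbb P^1$-bundle $P$ with a $\Gamma$-action and a section $\sigma$ whose covariant derivative $\mathcal T\to\sigma^*T_{P/X}$ is an isomorphism. Until Section 7 we simply say **oper**.

Write $P=\mathbb P(F)$, and let $L\subset F$ be the line subbundle given by $\sigma$. The homomorphism $\mathrm{GL}_2\to\mathrm{PGL}_2\times\mathbb G_m$ is étale, and $\Gamma$ is a nilpotent thickening of $X$. Hence an action on $F$ is the same as a pair of actions on $P$ and $\det F$.

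In particular, trivializing $\det F$ locally gives an action on $F$. We call the result a **unimodular lift**. Any two unimodular lifts are locally isomorphic, uniquely up to sign.

The bundle $\mathfrak g$ of traceless endomorphisms of $F$, with its action, depends only on $P$. We use the oper condition to identify $\mathcal Hom(L,F/L)$ with $\mathcal T$.

**Proposition 3.2.** *The pair $(P,\sigma)$ underlying an oper is canonically isomorphic to a pair $(P_X,\sigma_X)$ depending only on $X/S$. Opers have no nontrivial automorphisms, even locally.*

*Proof.* Choose a coordinate and a unimodular lift. For a generator $e$ of $L$, the oper condition says that $e\wedge De$ is a unit. Replacing $e$ by $fe$ multiplies this unit by $f^2$. So locally there is a generator, unique up to sign, with $e\wedge De=1$. The frame $(e,De)$ gives a trivialization of $P$ that every isomorphism of opers preserves.

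In another coordinate we have $D'=hD$ for a unit $h$. Then $e'=h^{-1/2}e$, and
$$(e',D'e')=h^{-1/2}\,(e,De)\begin{pmatrix}1&-\theta(h)/2\\0&h\end{pmatrix}.$$
These matrices do not involve the oper. They satisfy the cocycle condition by the Leibniz rule, and so define $(P_X,\sigma_X)$. ∎

Call a connection on $P_X$ **normal** if, in these frames, $D$ sends the first basis vector to the second. Isomorphism classes of opers thus correspond to $\Gamma$-actions on $P_X$ whose connection is normal.

### 3.2. Radii and representability

Let $x$ be a special point of a geometric fibre. Functions of nonzero weight vanish at $x$, so $\mu_q$ acts on $P_x$.

Take a homogeneous basis $e_1,e_2$ of $F$, of weights $w_1,w_2$, and a generator $e=f_1e_1+f_2e_2$ of $L$. At $x$ we have
$$e\wedge De=(w_2-w_1)f_1f_2\,e_1\wedge e_2 .$$
Hence $f_1f_2$ does not vanish at $x$, and $\rho:=(w_1-w_2)/2$ is a unit of $\mathbb Z/q\mathbb Z$. It follows that
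$$(P_x,\sigma(x))\cong(\mathbb P^1,1),\quad\text{with $\zeta\in\mu_q$ acting as multiplication by }\zeta^{2\rho}. \tag{3.1}$$

The class of $\rho$ in $\Xi$ is the **radius** at $x$. Since homogeneous bases extend to neighbourhoods, the radius at a marked section is locally constant on $S$. We note two consequences of (3.1).

- **(F1)** The pair $(P_x,\sigma(x))$ with its action is classified by the radius. It has no nontrivial automorphisms, because an equivariant automorphism is diagonal and must fix $1$.
- **(F2)** The weights of $\mathfrak g_x$ are $0,\pm2\rho$. The part of weight zero is the line of diagonal traceless matrices, and it maps isomorphically onto $\mathrm{Hom}(L_x,F_x/L_x)=\mathcal T_x$.

**Proposition 3.3.** *The morphism $\Pi_{\rho,g,r}$ is representable, affine and of finite type.*

*Proof.* The sections of a vector bundle on a proper flat $S$-scheme are represented by an affine $S$-scheme of finite type [EGA, III, 7.7.6]. In particular, the vanishing of such a section is a closed condition.

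Since $\mathrm{Aut}(\mathfrak{sl}_2)=\mathrm{PGL}_2$, an action on $P_X$ is a section of $\mathcal Hom(\mathrm{pr}_2^*\mathfrak g,\mathrm{pr}_1^*\mathfrak g)$ over $\Gamma$ that respects brackets, is the identity on the diagonal, and satisfies the cocycle condition. These conditions are closed.

Normal connections form a torsor under the subbundle $\Omega\otimes\mathcal Hom(F/L,L)$ of $\Omega\otimes\mathfrak g$. So normality is the vanishing of a section of the quotient bundle, and is closed too. Finally, prescribing the radii is an open and closed condition. ∎

### 3.3. Gluing

Let $S=\operatorname{Spec}k$, and let $\nu:\widetilde X\to X$ be the normalization, with the preimages of the nodes marked. The sheaf $\mathcal T$ and the groupoid $\Gamma$ pull back to those of $\widetilde X$, as one sees in coordinates.

**Proposition 3.4.** *Opers on $X$ correspond bijectively to opers on $\widetilde X$ that have equal radii at the two preimages of each node.*

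*Proof.* To descend an oper from $\widetilde X$ is to identify, at each node, the two fibres together with their sections and $\mu_q$-actions. The two branch coordinates give mutually inverse parametrizations of $\mu_q$, which does not affect the radius. By (F1), an identification exists exactly when the radii agree, and it is then unique. ∎

## 4. Deformation theory

This section proves smoothness, and étaleness over totally degenerate curves. We fix a pointed stable curve $X$ over $k$ and an oper on it.

### 4.1. Projective vector fields

Put $\mathcal G:=\mathfrak g^\Gamma$. The projection $\mathfrak g\to\mathcal Hom(L,F/L)=\mathcal T$ is injective on $\mathcal G$. Indeed, suppose that $\xi\in\mathcal G$ satisfies $\xi e=fe$ for a generator $e$ of $L$. Then $\xi(De)=\theta(f)e+fDe$. The trace of $\xi$ is therefore $2f$, so $f=0$ and $\xi=0$.

We define a coherent sheaf $\mathcal Q$ on $Y$ by the exact sequence
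$$0\longrightarrow\mathcal G\longrightarrow\mathcal T\longrightarrow\mathcal Q\longrightarrow0 .$$
Since $Y$ is a curve, the map $H^1(\mathcal T)\to H^1(\mathcal Q)$ is surjective.

If $X$ is smooth, then by (F2) each marked point contributes $q$ to the sum in (2.2) for $\mathfrak g$. As $\deg\mathfrak g=0$, we obtain
$$\deg\mathcal G=-r. \tag{4.1}$$

**Proposition 4.1.** *We have $\chi(\mathcal Q)=0$. If $X$ is totally degenerate, then $H^0(\mathcal Q)=H^1(\mathcal Q)=0$.*

*Proof.* We use tildes for the corresponding sheaves on $\widetilde X$. Take the normalization sequences of $\mathfrak g$ and $\mathcal T$, and pass to weight zero in the first. This gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&\mathcal G&\to&\nu_*\widetilde{\mathcal G}&\to&\bigoplus_{x\text{ node}}\mathfrak g_x^{\mu_q}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mathcal T&\to&\nu_*\widetilde{\mathcal T}&\to&\bigoplus_{x\text{ node}}\mathcal T_x&\to&0 .
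\end{array}$$
The right vertical arrow is an isomorphism by (F2). Hence $\mathcal Q\cong\nu_*\widetilde{\mathcal Q}$, and we may assume that $X$ is smooth.

Riemann–Roch and (4.1) then give $\chi(\mathcal G)=3-3g-r=\chi(\mathcal T)$. On a $3$-pointed line we have $\mathcal T=\mathcal O(-1)$, so $H^1(\mathcal T)=0$ and therefore $H^1(\mathcal Q)=0$. ∎

### 4.2. Smoothness of the moduli space

Let $A'\to A$ be a surjection of Artin local $k$-algebras with residue field $k$, whose kernel $I$ is killed by the maximal ideal. Suppose that we are given a deformation of the curve and the oper over $A$, and a lifting $X'$ of the curve to $A'$.

The local automorphisms of the log curve $X'$ that are trivial over $A$ are the $1+v$ with $v\in\mathcal T\otimes I$ [KaK, Proposition 3.14]. A Čech cocycle $v=(v_{ij})$ in $\mathcal T\otimes I$ therefore reglues $X'$ into another lifting $X'_v$ of the pointed stable curve, over the same log base.

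**Proposition 4.2.**

(i) *The local liftings of the oper to $X'$ form a torsor under $\mathcal Q\otimes I$. Its class $o(X')\in H^1(\mathcal Q)\otimes I$ vanishes exactly when the oper lifts to $X'$.*

(ii) *With a suitable sign convention, $o(X'_v)-o(X')$ is the image of $[v]\in H^1(\mathcal T)\otimes I$.*

*Proof.* (i) Work in a coordinate, with a unimodular lift $F$ over $A$. Choose a homogeneous basis of determinant $1$. The free module on $X'$ with the same weights, together with any lifting of $L$, is a lifting of the oper.

Let $F'$ be a unimodular lift of any other lifting. Our basis lifts to a homogeneous basis of $F'$: lift it arbitrarily and take homogeneous components. Thus $P$ with its action has a lifting that is locally unique up to isomorphism.

The automorphisms of this lifting are the $1+\xi$ with $\xi\in\mathcal G\otimes I$. The liftings of $\sigma$ form a torsor under $\mathcal T\otimes I$, on which these automorphisms act through $\mathcal G\to\mathcal T$. Hence the sheaf of isomorphism classes of liftings is a torsor under $\mathcal Q\otimes I$. Opers have no automorphisms, so the global sections of this sheaf are the global liftings.

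(ii) Consider a local automorphism $\alpha=1+v$, where $v=f\theta$ and $f\in I\mathcal O_{X'}$. For a local lifting $(F',L')$, the rule
$$\alpha^*m\longmapsto m+\nabla_vm$$
defines an isomorphism $\alpha^*F'\to F'$. It is equivariant. Indeed, if $m$ has weight $w$ for $t$, then $\alpha^*m$ and $m+\nabla_vm=(1+f)^wm$ both have weight $w$ for the coordinate $\alpha^*t=(1+f)t$.

If $e$ generates $L'$, this isomorphism carries $\alpha^*L'$ to the line spanned by $e+\nabla_ve$. That line is the translate of $L'$ by $v$. So $\alpha$ acts on the torsor of (i) as translation by the image of $v$, and regluing by $(v_{ij})$ twists the torsor by the image of this cocycle. ∎

**Theorem 4.3.** *The stack $\mathcal Op_{\rho,g,r}$ is smooth of pure dimension $3g-3+r$. The morphism $\Pi_{\rho,g,r}$ is étale at a geometric point exactly when $H^0(\mathcal Q)=H^1(\mathcal Q)=0$. In particular, it is étale at every point over a totally degenerate curve.*

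*Proof.* A lifting $X'$ always exists, because $\overline{\mathcal M}_{g,r}$ is smooth. Since $H^1(\mathcal T)\to H^1(\mathcal Q)$ is surjective, we can choose $v$ with $o(X'_v)=0$. This proves smoothness.

Applied to $k[\epsilon]\to k$, Proposition 4.2 gives an exact sequence involving the two tangent spaces:
$$0\to H^0(\mathcal Q)\to T\mathcal Op_{\rho,g,r}\to T\overline{\mathcal M}_{g,r}\xrightarrow{\ o\ }H^1(\mathcal Q)\to0 .$$
The map $o$ is linear because its construction for $k\oplus I\to k$ is functorial in $I$. The remaining assertions now follow from Proposition 4.1. ∎

**Remark 4.4** (Logarithmic form). Regluing does not change the log structure of the base. The same proof therefore gives log smoothness for the log structure pulled back from $\overline{\mathcal M}_{g,r}$. A log tangent vector is a $\mathcal T$-torsor with a trivialization of the induced $\mathcal Q$-torsor, so the log tangent space is $H^1(\mathcal G)$. Following [Wak1], we call an oper **ordinary** if $\Pi_{\rho,g,r}$ is étale at the corresponding point.

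## 5. Finiteness near totally degenerate curves

In this section we complete the proof of Theorem A(i).

### 5.1. Extension over a valuation ring

**Proposition 5.1.** *Let $X$ be a pointed stable curve over a discrete valuation ring of characteristic $p$, with totally degenerate geometric closed fibre. Every oper on the generic fibre extends to $X$.*

*Proof.* Let $\varpi$ be a uniformizer. Cover $X$ by finitely many affine charts with coordinates. On each chart let $F=\mathcal Oe\oplus\mathcal Oe'$ be the free module given by the frame of $P_X$. The oper gives operators $D_n$ on $F[1/\varpi]$. Call an operator *integral* if it preserves $F$ on every chart.

It suffices to prove that all $D_n$ are integral. The cocycle condition and normality then extend by flatness.

*Step 1: the operator $D_1$.* We have $De=e'$. Differentiating $e\wedge e'=1$ gives $De'=ue$ for some $u\in\mathcal O[1/\varpi]$. Write $D^ne=\alpha_ne+\beta_ne'$, so that
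$$\alpha_{n+1}=\theta\alpha_n+u\beta_n,\qquad\beta_{n+1}=\alpha_n+\theta\beta_n .$$
By induction, $\alpha_{2j}-u^j$, $\beta_{2j}$ and $\beta_{2j+1}-u^j$ are integer polynomials of degree less than $j$ in $u,\theta u,\theta^2u,\dots$.

Take $j=(p-1)/2$. The identity $D^p=D$ gives $\beta_p=1$. Suppose that $u$ has a pole of exact order $m>0$ in $\varpi$. Multiplying $\beta_p=1$ by $\varpi^{mj}$ gives $(\varpi^mu)^j\equiv0\pmod\varpi$. This is impossible, because the closed fibre is reduced. So $D_1$ is integral.

*Step 2: the other operators.* Suppose that some $D_n$ is not integral, and take $n$ minimal. By (2.1) we have $n=p^a$ with $1\le a<N$. The reduction of the oper to level $a$ extends to $X$.

By the Leibniz rule there is a least $m>0$ such that $\varpi^mD_n$ is integral. Modulo $(\varpi,\eta^{n+1})$, the map $\varpi^m\tau$ takes values in $F\otimes(\eta^n)/(\eta^{n+1})=F\otimes\Omega^{\otimes n}$, and it is $\mathcal O$-linear. Since $\tau$ is independent of the coordinate,
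$$\varphi:=(\varpi^mD_n\bmod\varpi)\otimes(d\log t)^{\otimes n}$$
is a nonzero global section of $\mathcal End(F)\otimes\Omega^{\otimes n}$ on the closed fibre.

The identity $D_n^p=D_n$ shows that $\varphi$ is nilpotent, hence traceless. As $D_n$ commutes with $D_1,\dots,D_{n-1}$, the coefficient of $\varphi$ has weight zero at level $a$.

Now restrict $\varphi$ to a component of the normalized geometric closed fibre, and form $Y$ and $\mathcal G$ at level $a$. The bundle $\Omega^{\otimes n}$ is the pull-back of $\Omega_Y=\mathcal O_Y(1)$, and $(d\log t)^{\otimes n}$ is the pull-back of a generator. Thus $\varphi$ is a nilpotent section of $\mathcal G(1)$. By Lemma 5.2 below, it vanishes on every component. This is a contradiction. ∎

It remains to prove the lemma just used.

**Lemma 5.2.** *For an oper of any level on a $3$-pointed line over $k$, every nilpotent section $\varphi\in H^0(Y,\mathcal G(1))$ is zero.*

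*Proof.* The bundle $\mathcal G$ has rank $3$ and degree $-3$. It has no nonzero sections, since it embeds in $\mathcal T=\mathcal O(-1)$. Hence $\mathcal G(1)\cong\mathcal O_Y^{\oplus3}$.

At a marked point $x$, the value of $\varphi$ in $\mathfrak g_x$ is nilpotent, and it is diagonal by (F2). So this value is zero. For each $\psi\in H^0(\mathcal G(1))$, the section $\operatorname{tr}(\varphi\psi)$ of $\mathcal O_Y(2)$ therefore has three zeros, and so vanishes.

The sections $\psi$ span $\mathfrak g$ generically, and the trace form is nondegenerate. Hence $\varphi=0$. ∎

### 5.2. Generic étaleness

**Theorem 5.3.** *The morphisms $\Pi_{\rho,g,r}$ are finite étale over a dense open substack $\mathcal U_N$ containing all totally degenerate curves.*

*Proof.* Let $T$ be an affine étale chart of $\overline{\mathcal M}_{g,r}$, and let $Z\to T$ be the pull-back of $\coprod_\rho\Pi_{\rho,g,r}$. By Proposition 3.3, $Z$ is a closed subscheme of some $\mathbb A^m_T$. Let $\overline Z$ be its closure in $\mathbb P^m_T$. The image $B\subset T$ of $\overline Z\setminus Z$ is closed. Over $T\setminus B$, the scheme $Z$ is proper and affine, hence finite.

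Suppose that a point $z\in\overline Z\setminus Z$ lies over a totally degenerate curve. There is a map from the spectrum of a discrete valuation ring to $\overline Z$ sending the generic point into $Z$ and the closed point to $z$ [EGA, II, 7.1.9]. By Proposition 5.1 and separatedness, this map factors through $Z$, which is absurd. So $B$ contains no totally degenerate curve.

Remove from $T\setminus B$ the image of the non-étale locus of $Z$. This image is closed by finiteness, and it contains no totally degenerate curve by Theorem 4.3. Let $\mathcal U_N$ be the union of the images of the resulting open sets. It is dense because $\overline{\mathcal M}_{g,r}$ is irreducible. ∎

## 6. Combinatorial description and the 2d TQFT

We now classify opers on a $3$-pointed line and deduce Theorems B and A(ii).

### 6.1. Opers on a 3-pointed projective line

**Proposition 6.1.** *Let $X=\mathbb P^1_k$, with marked points $x_1,x_2,x_3$. There is exactly one oper on $X$ of radii $(\rho_1,\rho_2,\rho_3)$ if this triple is admissible, and there is none otherwise.*

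*Proof.* Put $l_i:=\lambda_N(\rho_i)$ and $\delta:=l_1+l_2+l_3$. Fix three distinct lines $\Lambda_i\subset k^2$, and set
$$E:=\sum_{i=1}^3\Lambda_i\otimes\mathcal O(l_ix_i)\ \subset\ k^2\otimes k(X).$$
This rank two bundle inherits a $\Gamma$-action from $k(X)$. It has degree $\delta$ and weights $-l_i,0$ at $x_i$, and $E^\Gamma=\mathcal O_Y^{\oplus2}$.

Since $\delta$ is odd and bundles on $\mathbb P^1$ split, $E$ has a unique line subbundle $M$ of degree greater than $\delta/2$.

*Step 1: every oper of the given radii is the projectivization of $(E,M)$.*

For an oper $(\mathbb P(F),L)$ we have $\deg L-\deg(F/L)=1$, so $\deg F$ is odd. After a twist we may assume that $\det F=\mathcal O(\sum l_ix_i)$. The natural action on this line bundle gives an action on $F$. The two weights at $x_i$ have sum $-l_i$ and difference $\pm l_i$, so they are $-l_i$ and $0$. By (2.2), $V:=F^\Gamma$ has degree $0$.

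Let $e_1,e_2$ be a basis near $x_i$ with these weights. Then $t^{l_i}e_1,e_2$ is a basis of $V$, and its first member spans a line $\Lambda_i'$ in the fibre of $V$. Since $l_i<q$, the bundle $F$ is generated near $x_i$ by $V$ and $t^{-l_i}v$, where $v$ is *any* local section of $V$ whose value spans $\Lambda'_i$.

A traceless endomorphism of $V$ preserving the three lines therefore preserves $F$. It is then a global section of $\mathcal G\subset\mathcal T$, so it is zero. Preserving a line is one linear condition. Hence the traceless endomorphisms of $V$ form a space of dimension at most $3$.

For $V=\mathcal O(m)\oplus\mathcal O(-m)$ with $m>0$, this dimension is $2m+2$. So $V$ is trivial. The three conditions must then be independent, so the lines $\Lambda'_i$ are distinct. Thus $F\cong E$ equivariantly, and $L$ corresponds to $M$ because of its degree.

*Step 2: $M$ is $\Gamma$-stable if and only if (1.1) fails for $a=N$.*

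Equality in (1.1) is excluded by parity. If $2l_i>\delta$, then $M=\Lambda_i\otimes\mathcal O(l_ix_i)$, which is stable. If $\delta>2q$, take the subbundle $\mathcal O_Y(-1)\subset\mathcal O_Y^{\oplus2}$ whose fibres at the marked points are the $\Lambda_i$. The saturation of its pull-back in $E$ is stable and has degree $\delta-q>\delta/2$, so it equals $M$.

Conversely, suppose that $M$ is stable. If $M^\Gamma\subset\mathcal O_Y^{\oplus2}$ is a constant line, then $\deg M\in\{0,l_1,l_2,l_3\}$. Otherwise $\deg M^\Gamma\le-1$, and (2.2) gives $\deg M\le\delta-q$. In either case, $\deg M>\delta/2$ forces (1.1) to fail.

The line subbundle of an oper is never stable. Applying Steps 1 and 2 to each reduction of level, we conclude that the radii of an oper are admissible.

*Step 3: if the triple is admissible, then $(E,M)$ gives an oper.*

By Step 2, there is a least $n<q$ such that $D_n$ does not preserve $M$. By (2.1), $n=p^a$ with $0\le a<N$. The leading term $D_n\otimes(d\log t)^{\otimes n}$ of $\tau$ modulo $M$ is a nonzero global section $\kappa$ of
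$$\mathcal Hom(M,E/M)\otimes\Omega^{\otimes n}.$$
This line bundle has degree $n-(2\deg M-\delta)$, which is even and less than $n$. If $n=1$, the degree must be zero. Then $\kappa$ vanishes nowhere, and we have an oper.

Suppose that $a\ge1$. Then $M$ and $E/M$ carry actions of level $a$, and $D_n$ preserves weights modulo $n$. In homogeneous generators, $\kappa$ is therefore given by a homogeneous function.

At an unmarked point, the order of such a function is divisible by $n$. The degree bound forces this order to be zero. At $x_i$ the order $m_i$ is congruent to $\pm l_i$ modulo $n$. Writing $l_i':=\lambda_a(\rho_i)$, we see that $m_i$ is either the odd number $l'_i$ or the even number $n-l'_i$.

The sum $m_1+m_2+m_3$ is even and less than $n$. So the second alternative occurs once or three times. If it occurs only at $x_i$, then $2l'_i>l'_1+l'_2+l'_3$. If it occurs three times, then $l'_1+l'_2+l'_3>2n$. Both contradict (1.1). ∎

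### 6.2. Edge numberings

Let $c(\alpha,\beta,\gamma)$ be $1$ if the triple is admissible and $0$ otherwise.

**Corollary 6.2.** *For every connected trivalent graph of genus $g$ with $r$ legs,*
$$\deg(\Pi_{\rho,g,r})=\sum\ \prod_{v\text{ vertex}}c(\alpha_v,\beta_v,\gamma_v). \tag{6.1}$$
*The sum runs over the labelings of the edges by $\Xi$ that equal $\rho$ on the legs, and $\alpha_v,\beta_v,\gamma_v$ are the labels of the three branches at $v$.*

*Proof.* By Theorem 5.3, the left side counts the opers of radii $\rho$ on the totally degenerate curve with this dual graph. By Propositions 3.4 and 6.1, recording the radii is a bijection from these opers to the labelings that are admissible at every vertex. ∎

### 6.3. The Frobenius algebra

We use the classification of 2d TQFTs [Koc, Theorem 3.3.2]. A finite-dimensional commutative, associative, unital algebra with a nondegenerate invariant pairing determines a 2d TQFT. It assigns the algebra to the circle, the product to the pair of pants, and the pairing to the cylinder with two incoming ends.

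**Theorem 6.3.** *Give $\mathbb Q^\Xi$ the pairing for which $\Xi$ is orthonormal, and the product $\alpha*\beta=\sum_\gamma c(\alpha,\beta,\gamma)\gamma$. This is such an algebra, with unit $\varepsilon=\pm\frac12$. Its TQFT satisfies Theorem A(ii).*

*Proof.* The symmetry of $c$ gives commutativity and invariance. By (6.1), applied to two graphs of genus $0$ with four legs, the coefficients of $\rho_4$ in $(\rho_1*\rho_2)*\rho_3$ and in $\rho_1*(\rho_2*\rho_3)$ both equal $\deg(\Pi_{\rho,0,4})$. This proves associativity.

We have $\lambda_a(\varepsilon)=1$ for all $a$. For odd $l,l'$ between $0$ and $p^a$, the triple $(1,l,l')$ satisfies (1.1) exactly when $l=l'$. Hence $c(\varepsilon,\alpha,\beta)=1$ exactly when $\alpha=\beta$, and $\varepsilon$ is a unit.

Finally, cut a connected cobordism with $2g-2+r+s>0$ into pairs of pants. In the orthonormal basis $\Xi$, each pair of pants contributes the tensor $c$, and each cutting circle contributes a sum over $\Xi$. The matrix coefficients of the cobordism are therefore the sums (6.1) for a graph of genus $g$ with $r+s$ legs. ∎

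This completes the proof of Theorem A.

## 7. Canonical diagonal liftings

In this last section the sheaf $\mathcal Q$ is applied to lifting from characteristic $p$ to characteristic $p^N$. Let $S$ be flat over $\mathbb Z/p^N\mathbb Z$, and let $X/S$ be a smooth, proper, geometrically connected curve of genus $g>1$.

Write $\mathcal O^{(a)}\subset\mathcal O_{X_0}$ for the structure sheaf of the $a$-th Frobenius twist of $X_0/S_0$. Put $\mathcal C:=\ker(d:\mathcal O_X\to\Omega)$.

### 7.1. Diagonal reduction in charts

The next lemma is a weak form of the known description of $\mathcal C$ by Witt vectors (cf. [IR, III.1]).

**Lemma 7.1.** *Let $1\le a\le N$. A function on $X_0$ lifts locally to a function $f$ with $df\equiv0\pmod{p^a}$ if and only if it lies in $\mathcal O^{(a)}$.*

*Proof.* Sections of $\mathcal O^{(a)}$ are locally $\mathcal O_{S_0}$-linear combinations of $p^a$-th powers, and these lift as required.

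Conversely, let $\partial^{[j]}$ be the Hasse derivatives for an étale coordinate $z$. If $df\equiv0\pmod{p^a}$, then $j\,\partial^{[j]}f=\partial^{[j-1]}\partial^{[1]}f$ is divisible by $p^a$. By flatness, $\partial^{[j]}f\equiv0\pmod p$ for $0<j<p^a$. These operators are $\mathcal O^{(a)}$-linear modulo $p$. Expanding $f$ modulo $p$ in the $\mathcal O^{(a)}$-basis $1,z,\dots,z^{p^a-1}$ now shows that it lies in $\mathcal O^{(a)}$. ∎

As in [Wak1, §1.3], a **dormant $\mathrm{PGL}_2$-oper on $X$** is a $\mathbb P^1$-bundle with a locally trivial connection and a section whose covariant derivative is an isomorphism.

In a horizontal trivialization, the section is a **chart**, that is, an étale map $z$ to $\mathbb P^1_S$. Two trivializations differ by a section of $\mathrm{PGL}_2(\mathcal C)$. For $1\le i\le N$, consider the quotient sheaf
$$\mathcal S_i:=\{\text{charts of }X\bmod p^i\}\,/\,\mathrm{PGL}_2(\mathcal C).$$
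The global sections of $\mathcal S_N$ are the dormant opers on $X$.

On $X_0$ the coordinate $t$ is a unit, so homogeneous bases can be rescaled to have weight zero. An oper of level $N$ is therefore locally a chart modulo $\mathrm{PGL}_2(\mathcal O^{(N)})$. By Lemma 7.1, $\mathcal C$ maps onto $\mathcal O^{(N)}$. Hence these opers are the global sections of $\mathcal S_1$.

The **diagonal reduction** is the map $\mathcal S_N\to\mathcal S_1$. This agrees with the operation defined in [Wak1, §3.2], since that operation is local, reduces morphisms modulo $p$, and sends the trivial connection to the trivial stratification.

### 7.2. Existence and uniqueness of liftings

**Theorem 7.2.** *Suppose that all opers of level less than $N$ on the geometric fibres of $X_0/S_0$ are ordinary. Then $\mathcal S_N(X)\to\mathcal S_1(X)$ is bijective.*

*Proof.* Fix a section of $\mathcal S_1$, and write $\mathcal T$ for the tangent sheaf of $X_0/S_0$. In a chart $z$, the projective vector fields of its reduction to level $a$ form the sheaf
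$$\mathcal G_a=(\mathcal O^{(a)}+\mathcal O^{(a)}z+\mathcal O^{(a)}z^2)\,\partial_z .$$
The quotient $\mathcal Q_a:=\mathcal T/\mathcal G_a$ is locally free over $\mathcal O^{(a)}$ and commutes with base change. For $a<N$, its cohomology vanishes on every geometric fibre, by Theorem 4.3. Cohomology and base change then gives $H^0(\mathcal Q_a)=H^1(\mathcal Q_a)=0$.

It now suffices to prove the following claim for $1\le i<N$: *over our fixed section, the fibres of $\mathcal S_{i+1}\to\mathcal S_i$ are torsors under $\mathcal Q_{N-i}$.*

Charts lift locally. The sheaf $\mathcal T$ acts simply transitively on the liftings of a chart from modulo $p^i$ to modulo $p^{i+1}$, by $z\mapsto z+p^iv(z)$. This action commutes with $\mathrm{PGL}_2(\mathcal C)$, because vector fields kill $\mathcal C$. So $\mathcal T$ acts transitively on the fibres, and we need only find the stabilizer.

Suppose that $z+p^iv(z)\equiv\gamma z\pmod{p^{i+1}}$, where $\gamma=(\gamma_{jl})$ has entries in $\mathcal C$. Then
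$$\gamma_{21}z^2+(\gamma_{22}-\gamma_{11})z-\gamma_{12}\equiv0\pmod{p^i}.$$
Differentiating twice with respect to $z$ shows that $\gamma$ is scalar modulo $p^i$. After rescaling $\gamma$, we may therefore write
$$\gamma=\begin{pmatrix}1+p^if_1&p^if_0\\-p^if_2&1\end{pmatrix},\qquad \gamma z\equiv z+p^i(f_0+f_1z+f_2z^2)\pmod{p^{i+1}} .$$
By flatness, the entries of such a matrix lie in $\mathcal C$ exactly when $df_j\equiv0\pmod{p^{N-i}}$ for each $j$. By Lemma 7.1, the stabilizer is thus exactly $\mathcal G_{N-i}$. This proves the claim. ∎

Theorem C follows from Theorems 5.3 and 7.2. In its situation, if $S_0=\operatorname{Spec}k$, then $X$ carries exactly $\deg(\Pi_{\emptyset,g,0})$ dormant $\mathrm{PGL}_2$-opers, and (6.1) computes this number.
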